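# Implications of the Inclusive Diphoton Spectrum for Exotic Heavy Quark Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector-like top partner $T$ coupled to a singlet scalar $S$ can decay into $St$, and it also mediates the production of $S$ in gluon fusion. We derive an exact lowest-order relation between the two effects, from which the Yukawa coupling of $S$ drops out. The relation implies a sharp upper bound on $\Gamma(T\to St)/\Gamma(T\to{\rm SM})$ in terms of $\sigma(gg\to S)$. This bound holds for mixing of any size, provided the two mixing operators are aligned, as they are when only one is present. Existing inclusive diphoton data then constrain ${\rm BR}(T\to St)\times{\rm BR}(S\to\gamma\gamma)$ at masses where the LHC produces almost no heavy quarks. For $m_S=400$ GeV this product is below 0.035, 0.081 and 0.21 at $m_T=2$, 3 and 5 TeV. The dedicated ATLAS and CMS searches stop at 1.8 TeV. Above about that mass, our limit is stronger than what a perfectly efficient, background-free pair-production search could obtain with the same luminosity. We also determine how the bound weakens for misaligned mixing.

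## I. Introduction

Vector-like quarks (VLQs) appear in many extensions of the Standard Model (SM) that address the hierarchy problem. A partner $T$ of the top quark is usually assumed to decay into $Wb$, $Zt$ and $ht$ [1], in which case masses below 1.48 TeV are excluded [2]. The same theories often contain a neutral scalar $S$, which opens the decay $T\to St$. Banerjee, Barducci, Bélanger and Delaunay [3] proposed to look for this decay through $S\to\gamma\gamma$, allowing colourless states to raise the diphoton branching ratio (BR). They presented the reach in the plane of $m_T$ and

$$b\equiv{\rm BR}(T\to St)\,{\rm BR}(S\to\gamma\gamma),$$

and projected a $2\sigma$ sensitivity to $m_T\simeq1.15$–$1.4$ TeV with 300 fb$^{-1}$.

A more inclusive strategy was developed in Ref. [4], and both LHC experiments have now carried out the search. ATLAS covers $1\le m_T\le1.8$ TeV and $0.2\le m_S\le1.2$ TeV, and excludes $m_T<1.62$ TeV in a model with two degenerate top partners [5]. CMS covers $0.8\le m_T\le1.8$ TeV and $0.1\le m_S\le0.3$ TeV [6]. Little mass reach remains in this channel, since only about 55 pairs with $m_T=1.8$ TeV would have been produced per experiment in Run 2.

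It is well known that a $T$ loop also induces $gg\to S\to\gamma\gamma$. Reference [3] shows contours of this rate at fixed Yukawa coupling, and notes that the same coupling controls ${\rm BR}(T\to St)$. The rate was used to constrain the model parameters in Refs. [7–9], and Ref. [4] remarks that it disfavours a large ${\rm BR}(T\to St)$ generated by a diagonal coupling. Our starting point is this observation.

In this letter we turn it into an inequality between observables. We eliminate the Yukawa coupling exactly, maximise over the mixing angles, and obtain a limit on $b$ that needs neither a parameter scan nor a model of the $S$ decays. The limit weakens only about quadratically with $m_T$, and so extends to several TeV. Unlike the limits of Refs. [5, 6], it depends on the pattern of mixing. It applies to the model studied in Ref. [3] and to a continuous family around it, and we identify the region where it fails. All numerical results follow from the formulae below and from published cross sections and limits.

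## II. The model

We add to the SM a real singlet $S$ and a quark $T$ in the $(\mathbf 3,\mathbf 1,2/3)$ representation, with

$$-\mathcal L\supset y_t\,\bar q\tilde H t_R+y_T\,\bar q\tilde H T_R+m\,\bar T_Lt_R+(M+y_SS)\,\bar T_LT_R+{\rm h.c.}\tag{1}$$

and real parameters. This is the Lagrangian of Ref. [3], where $y_T$ was then set to zero. A term $S\bar T_Lt_R$ can be removed by rotating $t_R$ and $T_R$, so no generality is lost by omitting it.

As in Ref. [3], $S$ is narrow, decays promptly and does not mix with the Higgs boson. Any number of colourless states may couple to it, so we treat $B_{\gamma\gamma}\equiv{\rm BR}(S\to\gamma\gamma)$ as free. We assume $m_T>m_S+m_t$ and non-zero mixing.

We fix the sign of $q$ so that $y_tM>y_Tm$. The mass matrix is then diagonalised by two rotations, with sines $s_{L,R}$ and cosines $c_{L,R}$:

$$\begin{pmatrix}y_tv/\sqrt2&y_Tv/\sqrt2\\ m&M\end{pmatrix}=\begin{pmatrix}m_tc_Lc_R+m_Ts_Ls_R&m_Ts_Lc_R-m_tc_Ls_R\\ m_Tc_Ls_R-m_ts_Lc_R&m_ts_Ls_R+m_Tc_Lc_R\end{pmatrix}.\tag{2}$$

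It is convenient to define

$$x=\frac{m_t}{m_T},\qquad\rho=x\,\frac{\tan\theta_R}{\tan\theta_L},\qquad w=\frac{\tan\theta_L\tan\theta_R}{x}=\frac{\rho\tan^2\theta_L}{x^2}.\tag{3}$$

The product of the off-diagonal entries of Eq. (2) gives

$$\frac{y_Tv\,m}{\sqrt2}=\frac{m_T^2s_L^2c_R^2}{x}\,(1-\rho)(\rho-x^2).\tag{4}$$

Hence

$$0\le\frac{y_Tm}{y_tM}<1\quad\Longleftrightarrow\quad x^2\le\rho\le1.\tag{5}$$

We call the mixing *aligned* when Eq. (5) holds. The case $y_T=0$ of Ref. [3] has $\rho=1$, and the case $m=0$ has $\rho=x^2$. For small mixing, $\rho\simeq y_tm/(y_tm+y_TM)$, so alignment means that the two contributions to $\theta_L$ do not cancel.

In the mass basis the couplings of $S$ are

$$Y_{TT}=y_Sc_Lc_R,\qquad Y_{tt}=y_Ss_Ls_R,\qquad Y_{tT}=-y_Ss_Lc_R,\qquad Y_{Tt}=\frac{\rho}{x}\,Y_{tT},\tag{6}$$

where the first index labels the left-handed field. Let $r_i=m_i^2/m_T^2$ and $\lambda_i=(1-r_i)^2-2x^2(1+r_i)+x^4$. The width into $St$ is [4]

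$$\Gamma_{St}=\frac{m_T}{32\pi}\lambda_S^{1/2}\Big[(Y_{Tt}^2+Y_{tT}^2)(1+x^2-r_S)+4xY_{Tt}Y_{tT}\Big]=\frac{y_S^2s_L^2c_R^2\,m_T}{32\pi x^2}\,P(\rho),\tag{7}$$

with

$$P(\rho)=\lambda_S^{1/2}\big[(\rho^2+x^2)(1+x^2-r_S)+4\rho x^2\big].\tag{8}$$

The widths into $Wb$, $Zt$ and $ht$ [1] sum, for $m_b=0$, to

$$\Gamma_{\rm SM}=\frac{s_L^2m_T^3}{32\pi v^2}\big[2f_W+c_L^2(f_Z+f_h)\big],\tag{9}$$

where

$$\begin{aligned}f_W&=(1-r_W)^2(1+2r_W),\\ f_Z&=\lambda_Z^{1/2}\big[(1-x^2)^2+r_Z(1+x^2)-2r_Z^2\big],\\ f_h&=\lambda_h^{1/2}\big[(1+x^2)(1+x^2-r_h)+4x^2\big].\end{aligned}$$

We write $N=2f_W+f_Z+f_h$, which tends to 4 at large $m_T$.

We normalise gluon fusion as $\sigma(gg\to S)=|\kappa|^2\sigma_0(m_S)$, where $\sigma_0$ is the cross section for a Higgs boson of mass $m_S$ with an infinitely heavy top quark. The two quark loops give

$$\kappa=v\left(\frac{Y_{TT}}{m_T}F_T+\frac{Y_{tt}}{m_t}F_t\right)=\frac{v\,y_Sc_Lc_R}{m_T}\,(F_T+wF_t).\tag{10}$$

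Here $F_i=F(m_S^2/4m_i^2)$ and [10]

$$F(\tau)=\frac{3\,[\tau+(\tau-1)f(\tau)]}{2\tau^2},\qquad f(\tau)=\begin{cases}\arcsin^2\sqrt\tau,&\tau\le1,\\[2pt]-\frac14\Big[\ln\frac{1+\beta}{1-\beta}-i\pi\Big]^2,&\tau>1,\end{cases}$$

with $\beta=\sqrt{1-1/\tau}$. The form factor $F_T$ is real and at least 1. For $m_t=172.5$ GeV one finds $F_t=1.73+0.50i$ at $m_S=400$ GeV and $F_t=0.44+1.11i$ at 750 GeV. Setting $F_i=1$ in Eq. (10) reproduces the low-energy theorem [11], according to which $\kappa/v$ is the derivative with respect to $S$ of the logarithm of the determinant of the mass matrix.

## III. A new bound on exotic VLQ decays

Dividing Eq. (7) by Eq. (9) and eliminating $y_S$ with Eq. (10), we obtain

$$R\equiv\frac{\Gamma_{St}}{\Gamma_{\rm SM}}=\frac{|\kappa|^2\,P(\rho)}{x^2c_L^2\,\big[2f_W+c_L^2(f_Z+f_h)\big]\,|F_T+wF_t|^2}.\tag{11}$$

No expansion in the angles or mass ratios has been made. The main result of this letter is that, for aligned mixing,

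$$\boxed{\,R\le\left(\frac{m_T}{2m_t}\right)^2\Phi\;\frac{\sigma(gg\to S)}{\sigma_0(m_S)}\,},\qquad\Phi=\frac{4P(1)}{ND^2}.\tag{12}$$

Here $D$ is the distance from the origin to the segment joining $F_T$ and $F_t/x$ in the complex plane. The factor $\Phi$ depends only on the masses, and tends to 1 for $m_T\gg m_S,m_t$.

To derive Eq. (12), note first that the square bracket in Eq. (11) is at least $c_L^2N$. Since $1/c_L^2=1+x^2w/\rho$, we have for any $\rho\ne0$

$$R\le\frac{|\kappa|^2P(\rho)}{x^2N}\,\frac{(1+x^2w/\rho)^2}{|F_T+wF_t|^2}.\tag{13}$$

Now let $x^2\le\rho\le1$, so that $w\ge0$, and set $p=\sqrt{P(\rho)/P(1)}$. Because $1+x^2-r_S>0$, Eq. (8) shows that $P(\rho)$ increases and $P(\rho)/\rho^2$ decreases for positive $\rho$. It also gives $P(x^2)=x^2P(1)$. Therefore $p\le1$ and $p/\rho\le1/x$, which imply

$$p\,(1+x^2w/\rho)\le1+xw.\tag{14}$$

Finally,

$$\frac{F_T+wF_t}{1+xw}=\frac{1}{1+xw}\,F_T+\frac{xw}{1+xw}\,\frac{F_t}{x}\tag{15}$$

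is a point of the segment, so its modulus is at least $D$. Inserting Eqs. (14) and (15) into Eq. (13) proves Eq. (12).

If ${\rm Re}\,F_t\ge xF_T$, every point of the segment has real part at least $F_T$, and so $D=F_T$. This is the case for $m_S\le900$ GeV and $m_T\ge1$ TeV, and for $m_S=400$ GeV at any allowed $m_T$. Equation (11) then approaches Eq. (12) for $y_T=0$ and $\theta_R\to0$, so the bound cannot be improved. For heavier scalars, the distance to the full line through the two points gives $D\ge F_T\,{\rm Im}F_t/|F_t-xF_T|$. This exceeds $0.97F_T$ up to $m_S=1.2$ TeV.

Two extensions are immediate:

- When ${\rm Re}\,F_t\ge xF_T$, further heavy coloured states that contribute to $\kappa$ with the same sign as $T$ only increase the real part of Eq. (15). The bound is preserved.
- For a pseudoscalar, $y_S\to iy_S$, the last term of Eq. (8) changes sign, which lowers $\Gamma_{St}$, and $F$ becomes $3f(\tau)/2\tau$. The derivation is otherwise the same. At lowest order the bound becomes stronger by a factor close to $9/4$.

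Before using data we must account for QCD corrections. For $m_T\gg m_S,m_t,m_W$, the longitudinal $W$ and $Z$ can be replaced by Goldstone bosons, and all four decays arise from the operators $S\bar T_Lt_R$ and $\bar q\tilde HT_R$. Each is a scalar bilinear of $T$ and a massless quark, and parity exchanges their chiral structures. Their QCD corrections are therefore equal at every order and cancel in $R$. Moreover, $y_S$ and all entries of the mass matrix share the same QCD anomalous dimension, so the angles, $\rho$ and $y_S/m_T$ do not run.

At leading power, the only change in Eq. (12) is thus that its prefactor contains the ratio of $\overline{\rm MS}$ masses at a common scale. We evaluate it at the scale $m_T$, with

$$\bar m_t=162.7\ {\rm GeV}\left[1+\frac{7\times0.108}{2\pi}\ln\frac{m_T}{163\ {\rm GeV}}\right]^{-4/7}.\tag{16}$$

We keep the pole mass $m_T$ in the numerator, which weakens the bound by about 7%. Electroweak corrections and terms of relative order $\alpha_sr_S$, $\alpha_sx^2$ and $y_S^2/16\pi^2$ are neglected.

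For $\sigma_0$ we use the N$^3$LO results of Ref. [12] and rescale them by $|\kappa|^2$, a procedure tested there at NLO. The constructive interference between the two loops survives at that order: at 750 GeV, Table 1 of Ref. [12] gives an interference term of $+261$ fb for unit couplings.

Suppose now that an inclusive search sets $\sigma(gg\to S)B_{\gamma\gamma}<\sigma_{\rm lim}$. Other production modes, such as photon fusion, only add to its signal. Multiplying Eq. (12) by $B_{\gamma\gamma}$ gives

$$R\,B_{\gamma\gamma}\le X\equiv\left(\frac{m_T}{2\bar m_t}\right)^2\Phi\,\frac{\sigma_{\rm lim}}{\sigma_0}.\tag{17}$$

Since ${\rm BR}(T\to St)\le R/(1+R)$ and $B_{\gamma\gamma}\le1$, we conclude that

$${\rm BR}(T\to St)\le\frac{X}{X+B_{\gamma\gamma}},\qquad b\le\frac{X}{1+X}.\tag{18}$$

The second inequality contains no coupling, no mixing angle and no information on the colourless sector.

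We illustrate Eq. (18) at $m_S=400$ GeV, a mass at which ATLAS tabulates its inclusive limit. The inputs are:

- The observed 95% CL limit on the fiducial cross section of a narrow scalar, 1.1 fb with 139 fb$^{-1}$ (Table 2 of Ref. [13]).
- An acceptance of at least 0.52. Reference [14] finds 52–62% for gluon fusion between 200 and 700 GeV, with photon cuts $E_T/m_{\gamma\gamma}>0.4$ and $0.3$. Reference [13] lowers these to 0.3 and 0.25 with the same pseudorapidity and isolation requirements, so its acceptance is larger.
- $\sigma_0=3.16$ pb, from Eq. (3.4) of Ref. [12]. We reduce it by 10% to allow for scale, parton density and matching uncertainties, each of a few per cent.

Together they give

$$\frac{\sigma_{\rm lim}}{\sigma_0}=\frac{1.1}{0.52\times0.9\times3160}<7.5\times10^{-4}.\tag{19}$$

The resulting limits are shown in Table I.

Other scalar masses require only the corresponding $\sigma_{\rm lim}$. At 160 GeV, the lower end of the ATLAS range, the fiducial limit of 12.5 fb divided by $\sigma_0=27$ pb is $4.6\times10^{-4}$. The same ratio at 400 GeV is $3.5\times10^{-4}$, so the bound has similar strength at both masses. For the 750 GeV benchmark of Ref. [3], where $\sigma_0=497$ fb [12], the last column of Table I gives $X$ per fb of $\sigma_{\rm lim}$.

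To compare with pair production, we consider an ideal search. It has no background and retains every event with at least one chain $T\to St\to\gamma\gamma t$. With 140 fb$^{-1}$ and no observed events it excludes

$$140\ {\rm fb}^{-1}\times\sigma_{T\bar T}\;b\,(2-b)>3.\tag{20}$$

A real search is weaker. For example, the reconstruction factors of Ref. [5] reach about 50% in its most efficient signal region.

The NNLO+NNLL pair cross section is 196 fb at 0.8 TeV and 0.39 fb at 1.8 TeV [6]. For this comparison only, we extrapolate it with the power law through these two points, $\sigma_{T\bar T}\propto m_T^{-7.67}$. The true cross section steepens with mass, so the extrapolation favours the pair search.

| $m_T$ [TeV] | $\bar m_t$ [GeV] | $\Phi$ | $X$ | Limit on $b$, Eq. (18) | Ideal pair search, Eq. (20) | $X/\sigma_{\rm lim}$ at 750 GeV [fb$^{-1}$] |
|---|---|---|---|---|---|---|
| 1.8 | 141 | 0.94 | 0.029 | **0.028** | 0.028 | 0.064 |
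| 2.0 | 140 | 0.95 | 0.036 | **0.035** | 0.064 | 0.086 |
| 2.5 | 138 | 0.97 | 0.059 | **0.056** | 0.44 | 0.15 |
| 3.0 | 137 | 0.98 | 0.088 | **0.081** | no limit | 0.24 |
| 5.0 | 134 | 0.99 | 0.26 | **0.21** | no limit | 0.75 |

**Table I.** Upper limits at 95% CL on $b$ for aligned mixing and $m_S=400$ GeV. The last column refers to $m_S=750$ GeV and includes the same 10% reduction of $\sigma_0$.

Our limit matches the ideal search at 1.8 TeV and is eight times stronger at 2.5 TeV. It persists beyond 2.7 TeV, where fewer than three pairs would have been produced. Below 1.8 TeV the dedicated searches can give the better limit on $b$.

The first inequality of Eq. (18) also gives lower limits on $m_T$ at fixed branching ratios, shown in Table II.

| ${\rm BR}(T\to St)$ | $B_{\gamma\gamma}$ | Lower limit on $m_T$ [TeV] | Reach of ideal pair search [TeV] |
|---|---|---|---|
| 0.9 | 0.004 | **1.9** | below 1.8 |
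| 0.5 | 0.1 | **3.1** | below 2.0 |
| 0.5 | 0.5 | **6.8** | below 2.4 |
| 0.9 | 0.1 | **9.0** | below 2.1 |

**Table II.** Mass limits at 95% CL for aligned mixing and $m_S=400$ GeV.

The first row uses the value of $B_{\gamma\gamma}$ generated by $T$ alone [3]. The value $B_{\gamma\gamma}\simeq0.1$ results, at $m_T=3$ TeV, from adding a single 500 GeV unit-charge lepton with the same coupling to $S$, which is the example considered in Ref. [3]. For $y_T=0$, the rows with ${\rm BR}(T\to St)=0.5$ correspond to $y_S\simeq1.1$. The other two correspond to $y_S\simeq3.5$, for which the neglected Yukawa corrections may reach the 10% level.

## IV. Impact on other VLQ searches

Equation (12) also limits the cascade signal relative to the direct one, independently of any data. The cascade rate is at most $2\sigma_{T\bar T}RB_{\gamma\gamma}$, so

$$\frac{\sigma(pp\to T\bar T\to\gamma\gamma t+{\rm anything})}{\sigma(gg\to S\to\gamma\gamma)}\le\frac{2\sigma_{T\bar T}}{\sigma_0}\left(\frac{m_T}{2\bar m_t}\right)^2\Phi.\tag{21}$$

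At $m_T=1.8$ TeV the right-hand side is 0.01 for $m_S=400$ GeV and 0.05 for $m_S=750$ GeV. With aligned mixing, each cascade event at this mass is therefore accompanied on average by at least 100 or 20 directly produced diphotons, respectively, before selection cuts.

The conventional searches are protected by the same bound. If $T$ has no further decay modes, Eq. (18) gives ${\rm BR}(T\to{\rm SM})\ge B_{\gamma\gamma}/(X+B_{\gamma\gamma})$. For $m_S=400$ GeV, $m_T\le1.5$ TeV and $B_{\gamma\gamma}\ge0.1$, one has $X\le0.019$, and at least 84% of the decays are into $Wb$, $Zt$ and $ht$.

It remains to see what happens without alignment. For $\rho\ge1$ we have $P(\rho)\le\rho^2P(1)$ and $1+x^2w/\rho\le1+xw$. Equations (13) and (15) then show that Eqs. (12), (17), (18) and (21) hold with

$$\Phi\to\rho^2\,\Phi.\tag{22}$$

For any $\rho\neq0$ and $m_S>2m_t$, the point $(F_T+wF_t)/(1+x^2w/\rho)$ lies on the line through $F_T$ and $\rho F_t/x^2$. Using the distance of this line from the origin in Eq. (13), we find

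$$R\le\frac{|\kappa|^2P(\rho)}{x^2NF_T^2}\,\frac{|F_t-x^2F_T/\rho|^2}{({\rm Im}F_t)^2}.\tag{23}$$

For $|\rho|\gg x^2$ the last factor is about 1.15 at $m_S=750$ GeV and about 13 at 400 GeV. The top loop can thus reduce the direct signal for negative $\rho$, but its absorptive part prevents a complete cancellation.

The absorptive part also gives a bound that is uniform in $\rho$. For $|\rho|\ge1$ we use $|F_T+wF_t|\ge|w|\,{\rm Im}F_t$ and $P(\rho)\le\rho^2P(1)$ in Eq. (13), and obtain

$$R\le\frac{|\kappa|^2\,x^2P(1)}{N\,s_L^4\,({\rm Im}F_t)^2}.\tag{24}$$

Since only ${\rm Im}\,\kappa$ enters, this remains true in the presence of additional coloured states heavier than $m_S/2$ with real couplings of either sign. At lowest order, for $m_S=400$ GeV and $m_T=2$ TeV, it gives $RB_{\gamma\gamma}\lesssim0.05\,(0.1/s_L)^4$. A much larger exotic rate therefore requires both misalignment and a small left-handed mixing.

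This remaining region cannot be closed by single production of $S$. At $M=y_t=0$, Eq. (1) is invariant under a parity that reverses the signs of $S$, $T_L$ and $t_R$. Near this point $\kappa$ is arbitrarily small while $R$ is arbitrarily large. The coupling of $S$ is then mostly off-diagonal, as in the benchmark of Ref. [4], and the searches of Refs. [5, 6] remain essential. A cascade signal that violated Eq. (21) would point to this regime, or to ingredients beyond Eq. (1).

## V. Conclusions

We have related the exotic decay of a singlet top partner to the gluon-fusion production of the scalar into which it decays. For aligned mixing, which includes the model of Ref. [3], the ratio $\Gamma(T\to St)/\Gamma(T\to{\rm SM})$ is at most $(m_T/2m_t)^2\,\Phi\,\sigma(gg\to S)/\sigma_0$. The bound holds for mixing angles of any size and is saturated at small mixing.

Applied to the ATLAS inclusive diphoton search, it limits ${\rm BR}(T\to St)\times{\rm BR}(S\to\gamma\gamma)$ above 1.8 TeV, where the dedicated searches end. For a 400 GeV scalar with a diphoton branching ratio of 10%, a dominant $St$ decay is excluded up to $m_T=3.1$ TeV. An ideal pair-production search with the same luminosity would not reach 2 TeV. The improvement does not extend to models with an approximate parity acting on $S$, and comparing the cascade and direct diphoton rates would distinguish the two cases.
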